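\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,geometry,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{{\overline{p}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\IH}{\mathscr{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sub}[1]{\langle #1\rangle}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Simplicial intersection homology, one vertex at a time}
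\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that, for a full filtered simplicial complex and any perversity, the simplicial and singular versions of intersection homology agree, and so do the two versions of blown-up intersection cohomology. We give a short proof of this theorem, with one induction for both theories. The vertices are removed one at a time, starting from the deepest stratum, and the same cone operator serves on the simplicial and on the singular side. Excision is the only property of the singular theories that we quote.
\end{abstract}

\maketitle

A simplicial complex is the union of the closed star of a vertex and of the subcomplex spanned by the other vertices. The star is a cone. By the Mayer--Vietoris sequence and an induction on the number of vertices, the simplicial and singular homologies of a finite complex therefore agree. We show that this classical argument also works for intersection homology, provided the vertex is always taken as deep as possible in the filtration.

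\medskip
Let us recall what is known. Goresky and MacPherson defined intersection homology with PL chains \cite{GM1}, and later showed that the simplices of one full triangulation suffice to compute it \cite{GM2}. King introduced the singular version and compared it with the PL one for locally conelike spaces \cite{King}; see \cite[Sections 3.3 and 5.4]{Fri} for a complete account. Chataur, Saralegi-Aranguren and Tanr\'e removed the local hypothesis, and obtained the same comparison for the blown-up cohomology of \cite{CST1}. Their result \cite[Theorems 4.2 and 5.13]{CST2} is the following.

\begin{maintheorem}
For every full filtered simplicial complex $K$ and every perversity $\p$, the canonical maps induce isomorphisms
$$
\iota_*\colon H^{\p}_*(K)\xrightarrow{\ \cong\ }H^{\p}_*(|K|)
\qquad\text{and}\qquad
\rho^*\colon \IH_{\p}^*(|K|)\xrightarrow{\ \cong\ }\IH_{\p}^*(K).
$$
\end{maintheorem}

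To our knowledge, the proof in \cite{CST2} is the only one in this generality. It is an induction on a pair of integers, the complexity, carried out once for each theory. For each of the four complexes involved, it splits the (co)homology relative to a residual subcomplex and calculates the (co)homology of a join. On the singular side it quotes excision, stratified homotopy invariance and the cone formulas, and it ends with a $\varprojlim^1$ argument. Of these ingredients we keep only excision. The others are replaced by three observations, the vertices being ordered from the deepest stratum to the regular ones.
\begin{itemize}
\item Deleting the first vertex of a simplex preserves allowability. This gives the simplicial Mayer--Vietoris sequences (Proposition~\ref{prop:union}).
\item Coning off with the first vertex makes sense for simplicial and singular simplices alike. So one calculation per theory covers both sides (Proposition~\ref{prop:cone}).
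\item The induction closes up if the subcomplex spanned by the last vertices is compared, not with its realization, but with the set where one of their barycentric coordinates is positive. No deformation retraction is then needed (Section~\ref{sec:main}).
\end{itemize}

Several ideas are borrowed. Starting from the deepest stratum is the strategy of \cite{CST2}, where versions of the first observation appear as Lemma~2.1 and Remark~5.6. For chains, that observation also underlies the allowable subsets of Franz \cite{Fra}. The colouring in Proposition~\ref{prop:union} is a discrete form of the partition of unity in \cite[Theorem~C]{CST1}. Proposition~\ref{prop:cone} adapts to stars the cone calculations of \cite[Proposition~5]{King} and \cite[Theorem~E]{CST1}. Cutting an infinite complex into alternate shells is a standard device, see \cite[Lemma V.9.5]{Bre}.

\medskip
Coefficients are taken in an arbitrary abelian group $\sR$. As in \cite{CST2}, simplicial complexes are locally finite, and may be infinite and of infinite dimension. The realization $|K|$ has its usual topology, which is metrizable. Sections 1 and 2 contain the definitions, and Sections 3--5 the proof.

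\tableofcontents

\section{Filtered simplicial setting}

\begin{quote}
We fix the complex, the perversity and an order on the vertices. Fullness is used only through formula \eqref{eq:level}.
\end{quote}

Let $K$ be a simplicial complex with a filtration by subcomplexes,
$$\emptyset=K_{-1}\subset K_0\subset\dots\subset K_n=K.$$
We assume that it is \emph{full}: a simplex of $K$ whose vertices are in $K_i$ belongs to $K_i$. The points of $|K_i|\setminus|K_{i-1}|$ are said to have \emph{level} $i$, and the components of this set are the \emph{strata} of level $i$ and codimension $n-i$. Points and strata of level $n$ are \emph{regular}. A \emph{perversity} $\p$ assigns to each stratum an element of $\Z\cup\{\pm\infty\}$, and $0$ to the regular ones.

Write $\ell(x)$ for the level of $x\in|K|$, and $x_w$ for its barycentric coordinate at the vertex $w$. By fullness,
\begin{equation}\label{eq:level}
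\ell(x)=\max\{\ell(w)\mid x_w>0\}.
\end{equation}

Fix a total order on the vertices for which $\ell$ is non-decreasing. Listing its vertices in increasing order turns each simplex of $K$ into an affine singular simplex of $|K|$. A \emph{family} is a set of singular simplices of $|K|$ closed under taking faces. We use two kinds of families: the set $\Simp A$ of simplices of a subcomplex $A\subset K$, and the set $\Sing Y$ of singular simplices of a subspace $Y\subset|K|$.

A singular simplex $\sigma\colon\Delta\to|K|$ is \emph{filtered} if $\Delta$ is a join $\Delta_0*\dots*\Delta_n$ of consecutive, possibly empty, faces with $\sigma^{-1}|K_i|=\Delta_0*\dots*\Delta_i$ for all $i$. The set of points sent to level $i$ is then convex. So $\sigma$ meets exactly one stratum $S_i$ of level $i$ if $\Delta_i\neq\emptyset$, and none otherwise. A filtered simplex is \emph{regular} if $\Delta_n\neq\emptyset$. By \eqref{eq:level}, every simplex of $K$ is filtered, with $\Delta_i$ spanned by its vertices of level $i$.

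\section{Intersection chains and blown-up cochains}

\begin{quote}
We recall the two theories, for an arbitrary family $P$, so that the simplicial and singular versions can be handled together.
\end{quote}

\subsection{Intersection chains}
If a singular simplex $\sigma\colon\Delta\to|K|$ meets a stratum $S$, let $\|\sigma\|_S$ be the least $k$ such that $\sigma^{-1}(S)$ lies in the $k$-skeleton of $\Delta$.

\begin{definition}
The simplex $\sigma$ is \emph{allowable} if
$$\dim\sigma-\|\sigma\|_S\geq\codim S-\p(S)$$
for every stratum $S$ that it meets. The complex $C^{\p}_*(P)$ consists of the chains $c$ on $P$ such that $c$ and $\partial c$ are combinations of allowable simplices.
\end{definition}

For a simplex $\sigma$ of $K$ with $\Delta_i\ne\emptyset$, we have $\|\sigma\|_{S_i}=\dim(\sigma\cap S_i)=\dim(\Delta_0*\dots*\Delta_i)$. Thus the definition is the usual simplicial one, and
\begin{equation}\label{eq:count}
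\dim\sigma-\|\sigma\|_{S_i}\ \text{ is the number of vertices of $\sigma$ of level $>i$.}
\end{equation}

\subsection{Blown-up cochains}
The \emph{blow up} of a regular filtered simplex $\sigma$ is the prism $\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n$. Here $\tc\Delta_i$ is the cone on $\Delta_i$, with its apex as last vertex, and $\tc\emptyset$ is a point. A \emph{blown-up cochain} on $P$ assigns a cellular cochain of this prism to each regular filtered $\sigma\in P$, compatibly with restriction to regular faces.

A \emph{cell over $\sigma$} is a face $e=E_0\times\dots\times E_n$ of the prism which involves all the vertices of $\Delta$. That is, $E_n=\Delta_n$ and, for $i<n$, either $E_i=\tc\Delta_i$ or $E_i=\Delta_i\neq\emptyset$. Any face of the prism is a cell over the regular face of $\sigma$ spanned by the vertices that it involves. So the cells over the simplices of $P$, with the boundary of products of simplices, form a basis of a chain complex $\tC_*(P)$. The blown-up cochains are exactly the elements of $\Hom(\tC_*(P),\sR)$, with $\delta\omega=\omega\circ\partial$.

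\begin{definition}
The cell $e$ is \emph{forbidden} if, for some $i<n$,
$$E_i=\Delta_i\qquad\text{and}\qquad \dim E_{i+1}+\dots+\dim E_n>\p(S_i).$$
The complex $\tN^*_{\p}(P)$ consists of the blown-up cochains $\omega$ such that $\omega$ and $\delta\omega$ vanish on the forbidden cells.
\end{definition}

The sum of dimensions above is the perverse degree along $S_i$ of the cochain dual to $e$. So this is the complex of \cite[Definitions 5.5, 5.7 and 5.8]{CST2}, described cell by cell.

\subsection{The comparison maps}
We write $C^{\p}_*(A)$ and $\tN^*_{\p}(A)$ when $P=\Simp A$, and $C^{\p}_*(Y)$ and $\tN^*_{\p}(Y)$ when $P=\Sing Y$. The latter are the singular complexes of $Y$ for the induced filtration and perversity. Homology and cohomology are denoted $H^{\p}_*$ and $\IH^*_{\p}$.

\begin{definition}
A \emph{pair} $(A,Y)$ consists of a subcomplex $A\subset K$ and a subspace $Y\subset|K|$ containing $|A|$. It is \emph{good} if the inclusion $\iota\colon C^{\p}_*(A)\to C^{\p}_*(Y)$ and the restriction $\rho\colon\tN^*_{\p}(Y)\to\tN^*_{\p}(A)$ are quasi-isomorphisms.
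\end{definition}

The Main Theorem says that $(K,|K|)$ is good. For a linear map $f$ of degree $d$ between complexes, put $[\partial,f]=\partial f-(-1)^df\partial$. The identity $\delta(\omega\circ f)=\pm\big((\delta\omega)\circ f-\omega\circ[\partial,f]\big)$ gives the following criterion.

\begin{lemma}\label{lem:transpose}
Let $f\colon\tC_*(P)\to\tC_{*+d}(Q)$ be linear. If $f$ and $[\partial,f]$ send forbidden cells to combinations of forbidden cells, then $\omega\mapsto\omega\circ f$ sends $\tN^*_{\p}(Q)$ into $\tN^*_{\p}(P)$.
\end{lemma}

\section{Unions}

\begin{quote}
We state the excision theorem, which is our only external input, and show that good pairs can be glued.
\end{quote}

Relative groups are defined by the mapping cones of the inclusions and of the restrictions. A cover $\{Y_1,Y_2\}$ of $Y$ is \emph{excisive} if the inclusion $(Y_1,Y_1\cap Y_2)\to(Y,Y_2)$ induces isomorphisms in $H^{\p}_*$ and in $\IH^*_{\p}$. This means that, in each theory, the square formed by $Y_1\cap Y_2$, $Y_1$, $Y_2$ and $Y$ has an acyclic total complex. So the condition is symmetric in $Y_1$ and $Y_2$. We use the same terms for subcomplexes.

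\begin{theorem}[Excision]\label{thm:excision}
Every cover of a subspace $Y\subset|K|$ by two open subsets of $Y$ is excisive.
\end{theorem}

This holds for all filtered spaces in homology \cite[4.4.18 and Section 5.3]{Fri}, and for all paracompact filtered spaces in blown-up cohomology \cite[Theorems B and C, Proposition 12.9]{CST1}.\footnote{The conventions of these references cause no restriction. In \cite{Fri}, perversities are finite; in a bounded range of degrees, $\pm\infty$ can be replaced by $\pm N$ with $N$ large. In \cite{CST1}, the coefficients form a ring; our complexes are direct summands of those with coefficients in the ring $\Z\oplus\sR$, where $\sR^2=0$. Also, \cite{CST1} assumes that regular points exist. If $Y_1\cap Y_2$ has none, no regular simplex meets this open set, and $\tN^*_{\p}(Y)=\tN^*_{\p}(Y_1)\oplus\tN^*_{\p}(Y_2)$.}

\begin{corollary}\label{cor:excision}
If the interiors of $Y_1$ and $Y_2$ in $Y$ cover $Y$, then $\{Y_1,Y_2\}$ is excisive.
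\end{corollary}

\begin{proof}
Let $O$ be the interior of $Y_1$. In view of the inclusions
$$(O,O\cap Y_2)\to(Y_1,Y_1\cap Y_2)\to(Y,Y_2),$$
it suffices that the cover $\{O,Y_1\cap Y_2\}$ of $Y_1$ and the cover $\{O,Y_2\}$ of $Y$ be excisive. If $Y_2$ is open, both are open covers. By symmetry, the corollary thus holds whenever one of the two sets is open. This case applies to the two covers above in general, since $O$ is open.
\end{proof}

The \emph{first vertex} of a cell is that of the simplex over which it lies. A facet of a cell is obtained by deleting one vertex from a factor of positive dimension. So, if $z$ is a simplex of $K$ or a cell over one, all the facets of $z$ have the same first vertex as $z$, with at most one exception: the facet $d_0z$ obtained by deleting that vertex.

\begin{lemma}\label{lem:first}
Suppose that $d_0z$ exists. If $z$ is an allowable simplex, so is $d_0z$. If $z$ is a forbidden cell, so is $d_0z$.
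\end{lemma}

\begin{proof}
If $\Delta_i\neq\emptyset$, the first vertex has level at most $i$. Deleting it changes neither the number \eqref{eq:count} nor the factors $E_{i+1},\dots,E_n$. If moreover $E_i=\Delta_i$, the $i$-th factor of $d_0z$ is a non-empty face of $\Delta_i$.
\end{proof}

\begin{proposition}\label{prop:union}
Let $(A_1,Y_1)$ and $(A_2,Y_2)$ be pairs, $A=A_1\cup A_2$ and $Y=Y_1\cup Y_2$. Assume that
\begin{enumerate}
\item[(a)] the interiors of $Y_1$ and $Y_2$ in $Y$ cover $Y$;
\item[(b)] the vertices of $A$ are coloured $1$ or $2$, and each simplex of $A$ whose first vertex has colour $k$ belongs to $A_k$.
\end{enumerate}
If $(A_1,Y_1)$, $(A_2,Y_2)$ and $(A_1\cap A_2,Y_1\cap Y_2)$ are good, then $(A,Y)$ is good.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:excision} and the five lemma, it suffices to show that $\{A_1,A_2\}$ is excisive. With $A_{12}=A_1\cap A_2$, this follows from the exactness of the Mayer--Vietoris sequences
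\begin{gather*}
0\to C^{\p}_*(A_{12})\to C^{\p}_*(A_1)\oplus C^{\p}_*(A_2)\to C^{\p}_*(A)\to0,\\
0\to\tN^*_{\p}(A)\to\tN^*_{\p}(A_1)\oplus\tN^*_{\p}(A_2)\to\tN^*_{\p}(A_{12})\to0.
\end{gather*}
The defining conditions are tested simplex by simplex and cell by cell, so only surjectivity on the right needs a proof. Let $\pi_k$ be the projection which keeps the simplices, or cells, whose first vertex has colour $k$. Then $\pi_1+\pi_2=\id$, and $[\partial,\pi_k]z$ is $0$ or $\pm d_0z$.

If $c\in C^{\p}_*(A)$, then $\pi_kc$ is an allowable chain of $A_k$. Its boundary $\pi_k\partial c+[\partial,\pi_k]c$ is allowable by Lemma~\ref{lem:first}. So $c=\pi_1c+\pi_2c$ is in the image.

Let $\omega\in\tN^*_{\p}(A_{12})$. By (b), $\pi_2$ maps $\tC_*(A_1)$ into $\tC_*(A_{12})$. Lemmas~\ref{lem:transpose} and~\ref{lem:first} give $\omega\circ\pi_2\in\tN^*_{\p}(A_1)$, and likewise $\omega\circ\pi_1\in\tN^*_{\p}(A_2)$. The restrictions of these two cochains to $A_{12}$ add up to $\omega$.
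\end{proof}

\section{Cones}

\begin{quote}
We show that a cone whose apex is as deep as possible is good as soon as it becomes good when the stratum of the apex is removed.
\end{quote}

\begin{proposition}\label{prop:cone}
Let $(B,Y)$ be a pair and $v$ a vertex of level $i$. Assume that
\begin{enumerate}
\item[(a)] $B$ is a cone with apex $v$, and $v$ is its least vertex;
\item[(b)] $Y$ lies in the closed star of $v$, has no point of level $<i$, and contains the segment $[x,v]$ for every $x\in Y$.
\end{enumerate}
Let $B'$ be the subcomplex of $B$ spanned by the vertices of level $>i$, and $Y'=Y\setminus|K_i|$. If $(B',Y')$ is good, then $(B,Y)$ is good.
\end{proposition}

\begin{proof}
Let $S$ be the stratum of $v$. By \eqref{eq:level}, for $x\in Y$ the level is constant on the half-open segment $[x,v[$. Hence
\begin{equation}\label{eq:segment}
[x,v[\ \text{ lies in the stratum of }x,\qquad\text{and}\qquad Y\cap|K_i|\subset S.
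\end{equation}
Let $(P,P')$ be either $(\Simp B,\Simp B')$ or $(\Sing Y,\Sing Y')$. In both cases, $P'$ consists of the simplices of $P$ that miss $S$.

For $\sigma\colon\Delta\to Y$ in $P$, add to $\Delta$ a new first vertex $a$ and define $v\sigma\colon a*\Delta\to Y$ by
$$(v\sigma)\big(ta+(1-t)u\big)=tv+(1-t)\sigma(u).$$
If $P=\Simp B$ and $v$ is already a vertex of $\sigma$, we put $v\sigma=0$ instead. This defines an operator on the chains of $P$. Augment these chains with the empty simplex, of dimension $-1$, and put $v\emptyset=v$. We then have the usual identity
\begin{equation}\label{eq:cone}
\partial(v\sigma)=\sigma-v\,\partial\sigma.
\end{equation}

\medskip
$\bullet$ \emph{Intersection homology.} Declare the empty simplex allowable and write $H^+_*(P)$ for the homology of the augmented intersection complex. Augmenting does not affect whether $\iota$ is a quasi-isomorphism. Put $m=\codim S-\p(S)$.

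An allowable simplex of dimension $<m$ misses $S$. So the intersection complexes of $P$ and $P'$ coincide in degrees $<m$.

Now let $\sigma$ be allowable, with $\dim\sigma\geq m-1$ and $v\sigma\neq0$. By \eqref{eq:segment}, $v\sigma$ meets only $S$ and the strata $T$ met by $\sigma$. For the latter, $(v\sigma)^{-1}(T)\subset a*\sigma^{-1}(T)$, so that $\|v\sigma\|_T\leq\|\sigma\|_T+1$. If $\sigma$ misses $S$, then $\|v\sigma\|_S=0$ and $\dim v\sigma\geq m$. Thus $v\sigma$ is allowable. By \eqref{eq:cone}, an allowable cycle $c$ of degree at least $m-1$ bounds the intersection chain $vc$. We obtain
$$
H^+_k(P)\cong\begin{cases}H^+_k(P')&\text{if }k\leq m-2,\\ 0&\text{if }k\geq m-1,\end{cases}
$$
the isomorphism being induced by $P'\subset P$. As this inclusion commutes with $\iota$, the map $\iota$ is a quasi-isomorphism for $(B,Y)$.

\medskip
$\bullet$ \emph{Blown-up cohomology.} If $i=n$, all the points of $Y$ are regular and $\tN^*_{\p}(P)$ is the ordinary cochain complex of $P$. By \eqref{eq:cone}, its cohomology consists of the constants in degree $0$, and $\rho$ is a quasi-isomorphism.

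Suppose $i<n$ and put $p=\p(S)$. In a cell over $\sigma\in P$, the factors of index $<i$ are points, and we omit them. The cell is then $E\times G$, where $E$ is the $i$-th factor and $G$ is a cell over the face $\sigma'\in P'$ defined by $\Delta_{i+1}*\dots*\Delta_n$. By definition,
\begin{equation}\label{eq:forbidden}
E\times G\text{ is forbidden}\iff G\text{ is forbidden, or }\big(E=\Delta_i\text{ and }\dim G>p\big).
\end{equation}
Say that a cell of $P'$ is \emph{excluded} if it is forbidden or has dimension $>p$. The cochains $\eta$ on $P'$ such that $\eta$ and $\delta\eta$ vanish on the excluded cells form the truncation $\tau_{\leq p}\tN^*_{\p}(P')$. Its cohomology is that of $\tN^*_{\p}(P')$ in degrees $\leq p$, and zero above.

By \eqref{eq:segment}, the simplex $v\sigma$ is regular filtered, with the decomposition of $\sigma$ in which $\Delta_i$ is replaced by $a*\Delta_i$. So we may define
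$$
s(G)=[a]\times G,\qquad
r(E\times G)=\begin{cases}G&\text{if }\dim E=0,\\0&\text{otherwise,}\end{cases}\qquad
h(E\times G)=(a*E)\times G.
$$
Here $s(G)$ lies over $v\sigma'$, and $h(E\times G)$ lies over $v\sigma$ and is zero if $v\sigma=0$. The maps $s\colon\tC_*(P')\to\tC_*(P)$ and $r\colon\tC_*(P)\to\tC_*(P')$ are chain maps, and
$$rs=\id,\qquad\partial h+h\partial=\id-sr.$$
Indeed, $h$ is the usual contraction of the first factor onto $a$, tensored with the identity.

By \eqref{eq:forbidden}, $s$ sends excluded cells to forbidden cells, $r$ sends forbidden cells to excluded cells or to $0$, and $h$ sends forbidden cells to forbidden cells or to $0$. Therefore the transposes of $s$ and $r$ are chain maps between $\tN^*_{\p}(P)$ and $\tau_{\leq p}\tN^*_{\p}(P')$, and the transpose of $h$ preserves $\tN^*_{\p}(P)$ by Lemma~\ref{lem:transpose}. So
$$s^*\colon\tN^*_{\p}(P)\longrightarrow\tau_{\leq p}\tN^*_{\p}(P')$$
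is a homotopy equivalence. It commutes with $\rho$, because $v\sigma'$ has the same meaning in both families when $\sigma'\in\Simp B'$. Truncation preserves quasi-isomorphisms, so $\rho$ is a quasi-isomorphism for $(B,Y)$.
\end{proof}

\section{Simplicial versus singular}\label{sec:main}

\begin{quote}
We deduce the Main Theorem from Propositions~\ref{prop:union} and~\ref{prop:cone}. From now on the two theories need not be distinguished.
\end{quote}

\begin{proof}[Proof of the Main Theorem]
\emph{First step: $(F,|F|)$ is good for every finite subcomplex $F\subset K$.}
Let $v_1<\dots<v_N$ be the vertices of $F$. For a subcomplex $A\subset F$ and $1\leq k\leq N+1$, let $A\sub{k}$ consist of the simplices of $A$ with all their vertices in $\{v_k,\dots,v_N\}$, and put
$$U_k(A)=\{x\in|A|\ \mid\ x_{v_k}+\dots+x_{v_N}>0\}.$$
We show by descending induction on $k$ that \emph{$(A\sub{k},U_k(A))$ is good for every $A\subset F$}. The case $k=1$, $A=F$ is our claim.

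For $k=N+1$ both terms are empty. Let $k\leq N$ and $v=v_k$. If $v\notin A$, the pair is the same as for $k+1$. Otherwise, let $B$ be the closed star of $v$ in $A$.

The pair $(B\sub{k},U_k(B))$ satisfies the hypotheses of Proposition~\ref{prop:cone}; its points have level at least $\ell(v)$ by \eqref{eq:level}. Let $j>k$ be the first index with $\ell(v_j)>\ell(v)$, or $j=N+1$ if there is none. By \eqref{eq:level} again, the pair $(B',Y')$ of that proposition is $(B\sub{j},U_j(B))$, which is good by induction. Hence $(B\sub{k},U_k(B))$ is good.

Next, we have
\begin{align*}
B\sub{k}\cup A\sub{k+1}&=A\sub{k}, & U_k(B)\cup U_{k+1}(A)&=U_k(A),\\
B\sub{k}\cap A\sub{k+1}&=B\sub{k+1}, & U_k(B)\cap U_{k+1}(A)&=U_{k+1}(B).
\end{align*}
The open sets $\{x\in|A|\mid x_v>0\}\subset U_k(B)$ and $U_{k+1}(A)$ cover $U_k(A)$. Give $v$ the colour $1$ and the other vertices the colour $2$. Proposition~\ref{prop:union} and the induction hypothesis show that $(A\sub{k},U_k(A))$ is good.

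\medskip
\emph{Second step: the general case.}
Choose a base vertex in each component of $K$, and let $d(w)$ be the least number of edges in a path from the vertex $w$ to a base vertex. Let $A_1$ be the subcomplex spanned by the vertices with $d\not\equiv0\pmod 6$, and $A_2$ the one spanned by those with $d\not\equiv3\pmod 6$.

Along an edge, $d$ changes by at most $1$. So $d$ is bounded on each component of $A_1$, $A_2$ or $A_1\cap A_2$, and these components are finite because $K$ is locally finite. Our chain complexes are direct sums over components, and our cochain complexes are products. By the first step, $(A,|A|)$ is thus good for $A=A_1$, $A_2$ and $A_1\cap A_2$.

On the vertices of a closed star, $d$ stays within three consecutive integers. So the closed star of each vertex $w$ lies in some $A_k$, and we give $w$ the colour $k$. The open star of $w$ then lies in the interior of $|A_k|$, and the open stars cover $|K|$. By Proposition~\ref{prop:union}, $(K,|K|)$ is good.
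\end{proof}

\end{document}
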